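\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cU}{\mathcal{U}}

\begin{document}

\title{Cycle-factors in oriented graphs by vertex insertion}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Fix an integer $k\geq4$. Wang, Yan and Zhang showed that, for some $c>0$, every large oriented graph on $n$ vertices with $k\mid n$ and minimum semi-degree at least $(1/2-c)n$ can be partitioned into directed cycles of length $k$. In this paper, we give a short and self-contained proof of their theorem. We pick $n/k$ disjoint directed triangles at random and insert the other vertices into them by means of $k-3$ perfect matchings. The proof needs only Hall's theorem and Azuma's inequality; it uses no absorption, regularity or stability argument. It also shows that $c$ can be taken of order $1/k^2$ with every cycle inducing a tournament.
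\end{abstract}

\section{Introduction}

Many tiling problems ask how large the minimum degree of a graph must be to force a given spanning subgraph. For a graph of order $n\geq3$, degree $n/2$ forces a Hamiltonian cycle by Dirac's theorem \cite{Dirac}, and degree $(1-1/t)n$ forces a $K_t$-factor when $t\mid n$ by the Hajnal--Szemer\'edi theorem \cite{HS}.

An \emph{oriented graph} is obtained by giving a direction to each edge of a simple graph, and its cycles are always understood to be directed. The appropriate parameter of an oriented graph $D$ is the \emph{minimum semi-degree} $\delta^0(D)$, the least of all its in-degrees and out-degrees. Answering a question of Thomassen for large orders, Keevash, K\"uhn and Osthus found the counterpart of Dirac's theorem.

\begin{theorem}[Keevash et al. \cite{KKO}]
If $n$ is sufficiently large, then every oriented graph $D$ of order $n$ with $\delta^0(D)\geq(3n-4)/8$ is Hamiltonian.
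\end{theorem}

We are concerned with spanning families of short cycles. A \emph{$k$-cycle-factor} of $D$ is a family of cycles of length $k$ whose vertex sets partition $V(D)$. Our purpose is to give a simple proof of the following theorem.

\begin{theorem}[Wang et al. \cite{WYZ}]\label{main}
For each integer $k\geq4$ there are $c>0$ and $n_0$ with the following property. Every oriented graph $D$ of order $n\geq n_0$ with $k\mid n$ and $\delta^0(D)\geq(1/2-c)n$ has a $k$-cycle-factor.
\end{theorem}

The statement fails for $k=3$, as shown by Keevash and Sudakov \cite{KS}, and Li and Molla \cite{LM} characterized the exceptions. The proof of Theorem \ref{main} in \cite{WYZ} combines the lattice-based absorbing method with a long stability analysis. It also invokes a theorem from \cite{KS} that covers all but a bounded number of vertices by $k$-cycles, and this theorem rests on the regularity and blow-up lemmas. Lo \cite{Lo} later showed that semi-degree $(3/8+\varepsilon)n$ is enough when $k$ is large in terms of $\varepsilon$. Factors of certain small Hamiltonian tournaments were studied by Araujo and Xiang \cite{AX} and, using regularity and absorption, by Chen, Lu, Wang and Zhang \cite{CLWZ}.

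Our proof relies on none of these results and treats all $k\geq4$ in the same way. It starts from the observation behind the theorems of Camion \cite{Camion} and Moon \cite{Moon}: in a tournament, a vertex with both an in-neighbour and an out-neighbour on a cycle can be inserted into that cycle. Two short counts show that such insertions are plentiful enough to satisfy Hall's condition.

As in \cite{WYZ}, Theorem \ref{main} and earlier results yield a statement for cycles of different lengths. It shows in particular that one pair $c,n_0$ works in Theorem \ref{main} for all $k\geq4$.

\begin{theorem}[Wang et al. \cite{WYZ}]\label{mixed}
There is $c>0$ such that the following holds for every fixed $\alpha\in(0,1/3)$ and all sufficiently large $n$. Let $n=n_1+\cdots+n_t$, where the $n_i$ are integers, each at least $3$, and at most $\alpha n$ of them equal $3$. Then every oriented graph $D$ of order $n$ with $\delta^0(D)\geq(1/2-c)n$ has disjoint cycles of lengths $n_1,\ldots,n_t$.
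\end{theorem}

The paper is arranged as follows. Section 2 recalls, for completeness, how Theorem \ref{mixed} follows from Theorem \ref{main}. Section 3 contains the notation, an outline of the argument and three lemmas, and Section 4 proves Theorem \ref{main}. Nothing from Section 2 is used in Sections 3 and 4.

\section{Proof of Theorem \ref{mixed}}

The deduction is the random splitting argument of \cite{KS,WYZ}, and it uses the same three known results as \cite{WYZ}.

\begin{theorem}[Kelly et al. \cite{Kelly}]\label{pan}
For large $n$, an oriented graph $D$ of order $n$ with $\delta^0(D)\geq(3n-4)/8$ has cycles of all lengths from $3$ to $n$.
\end{theorem}

\begin{theorem}[Keevash and Sudakov \cite{KS}, Theorems 1.1 and 3.1]\label{ks}
There are $c_1>0$ and an integer $L\geq5$ such that the following hold for every oriented graph $D$ of sufficiently large order $n$.\\
$(i)$ If $\delta^0(D)\geq(1/2-c_1)n$, then some family of disjoint $3$-cycles misses at most three vertices of $D$.\\
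$(ii)$ If $\delta^0(D)\geq(3/8+1/20)n$ and $n=n_1+\cdots+n_t$ with integers $n_i\geq L$, then $D$ has disjoint cycles of lengths $n_1,\ldots,n_t$.
\end{theorem}

\noindent\textbf{Proof of Theorem \ref{mixed}.}
Take a positive $c'\leq\min\{c_1,1/20\}$ that is valid in Theorem \ref{main} for $k=4,\ldots,L-1$. Put $c=c'/(2L)$ and $\eta=\min\{c,(1-3\alpha)/L\}$. Sort the $n_i$ into one class for each of the values $3,\ldots,L-1$ and one class for all larger values. The \emph{weight} of a class is the sum of its members, and a class is \emph{heavy} if its weight is at least $\eta n$. Some class $J$ other than that of the $3$'s is heavy.

The classes that are not heavy have total weight at most $(L-2)cn$. So we can remove their cycles one by one using Theorem \ref{pan}, and the remaining oriented graph $D'$ has $\delta^0(D')\geq(1/2-c'/2)n$. Split $V(D')$ at random into one part for each heavy class, with size equal to the weight. If the class of the $3$'s is heavy, make its part three vertices larger and the part of $J$ three vertices smaller. By Lemma \ref{conc} below, the split can be chosen so that every vertex of $D'$ has at least $(1/2-c'/2-o(1))|U|$ in-neighbours and at least as many out-neighbours in every part $U$.

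If there is a part for the $3$'s, find the required $3$-cycles in it by Theorem \ref{ks}(i), and move its three unused vertices to the part of $J$. Each remaining part $U$ now has the correct size and induces minimum semi-degree at least $(1/2-c')|U|$. Theorem \ref{main} or Theorem \ref{ks}(ii) supplies its cycles. \hfill$\Box$

\section{Preparation for Theorem \ref{main}}

\subsection{Terminology and notation}

From now on, $D$ is an oriented graph with vertex set $V$, where $|V|=n$ and $\delta^0(D)\geq(1/2-c)n$. The out-neighbourhood and in-neighbourhood of $v$ are $N^+(v)$ and $N^-(v)$. Two vertices are \emph{adjacent} if an arc joins them in either direction, and a \emph{non-neighbour} of $v$ is any vertex not adjacent to $v$, including $v$ itself. Thus every vertex has at most $2cn$ non-neighbours, and its in-degree and out-degree are at most $(1/2+c)n$.

We write $O(c)$ for a quantity whose absolute value is at most an absolute constant times $c$. We assume that $c>0$ is sufficiently small and that $n$ is large in terms of $c$ and $k$, so that $o(1)$ terms may be included in $O(c)$. We put $[s]=\{1,\ldots,s\}$.

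A \emph{triangle} is a cycle of length $3$, which we identify with its vertex set. Let $\cH$ be the set of all triangles of $D$.

\begin{definition}
A vertex $w$ \emph{splits} a triangle $T$ if $T$ contains both an in-neighbour and an out-neighbour of $w$. Let $S(T)$ be the set of vertices that split $T$, and let $p(T)=|S(T)|/n$. For $w\in V$ and $r>0$, put
\[
\cU_w=\{T\in\cH: w\notin S(T)\}\quad\text{and}\quad \cQ_r=\{T\in\cH: p(T)\leq r\}.
\]
\end{definition}

\subsection{Proof overview of Theorem \ref{main}}

Let $m=n/k$. We choose $m$ disjoint triangles and divide the other vertices into $k-3$ sets of size $m$. Each of these sets is then matched to the triangles, and every vertex is inserted into the cycle that has grown from its triangle. Apart from a small loss due to non-adjacent pairs, a vertex can be matched to any triangle that it splits.

Hall's condition comes from two facts, proved in Lemma \ref{count} up to an error $O(c)$. First, each vertex splits at least three quarters of all triangles, so only a small set of triangles could violate the condition. Second, for $r\leq1/3$ the proportion of triangles with $p(T)\leq r$ is at most $r/2$, so no small set violates it either. Lemma \ref{pack} provides $0.33n$ disjoint triangles that inherit both facts. Since $k\geq4$, we need at most $n/4$ of them, and this leaves room to choose ours at random.

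\subsection{Tools for choosing the triangles}

All random choices are controlled by the following standard form of the bounded differences method (see \cite{McD}).

\begin{lemma}\label{conc}
Let $f_1,\ldots,f_s$, where $s\leq n^2$, be real functions of a uniformly random ordering of a set with at most $n$ elements. Suppose that interchanging two entries changes $f_j$ by at most $b_j>0$. If $n$ is large, then some ordering satisfies $|f_j-\mathbb{E}f_j|\leq b_jn^{2/3}$ for all $j\in[s]$.
\end{lemma}

\begin{proof}
Reveal the entries one at a time. Given an initial segment, interchanging $x$ and $y$ is a bijection from the orderings that continue with $x$ to those that continue with $y$. So the conditional expectation of $f_j$ moves by at most $b_j$ at each step. By Azuma's inequality, the bound for $f_j$ fails with probability at most $2\exp(-n^{1/3}/2)$. Now take a union bound.
\end{proof}

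The next lemma contains all that we need to know about the structure of $D$. Part (i) is Lemma 2.1 of \cite{KS}, and the bound on the number of triangles used in (ii) is due to Kendall and Babington Smith \cite{KB}. We include the proofs of both.

\begin{lemma}\label{count}
The following statements hold.\\
$(i)$ Every vertex lies in $(1/8+O(c))n^2$ triangles. Hence $|\cH|=(1/24+O(c))n^3$.\\
$(ii)$ $|\cU_w|\leq(1/4+O(c))|\cH|$ for every $w\in V$.\\
$(iii)$ $|\cQ_r|\leq(r/2+O(c))|\cH|$ for $0<r\leq1/3$.
\end{lemma}

\begin{proof}
(i) Let $x\in V$. The number of arcs starting in $N^+(x)$ is $(1/4+O(c))n^2$. Of these, $(1/8+O(c))n^2$ end in $N^+(x)$, and $O(c)n^2$ end at non-neighbours of $x$. The others end in $N^-(x)$ and correspond to the triangles through $x$.

\smallskip
(ii) A tournament with $s$ vertices and out-degrees $d_1,\ldots,d_s$ has
\[
\binom s3-\sum_{i=1}^s\binom{d_i}2\leq\binom s3-s\binom{(s-1)/2}{2}=\frac{s^3-s}{24}
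\]
triangles, by convexity. So every oriented graph of order $s$ has at most $s^3/24$ triangles. A member of $\cU_w$ lies in $N^+(w)$, lies in $N^-(w)$, or contains a non-neighbour of $w$. Therefore
\[
|\cU_w|\leq2\cdot\frac{(1/2+c)^3n^3}{24}+2cn\cdot n^2=(1/4+O(c))|\cH|.
\]

(iii) Let $\tau(e)$ be the number of triangles containing the arc $e$. Consider a triangle $T$ with arcs $e_1,e_2,e_3$. Any vertex that forms a triangle with some $e_j$ splits $T$. No vertex $w$ forms triangles with two arcs $xy$ and $yz$ of $T$, since both $yw$ and $wy$ would then be arcs. Thus $\tau(e_1)+\tau(e_2)+\tau(e_3)\leq p(T)n$, and the inequality between the arithmetic and harmonic means gives
\[
\frac9{p(T)n}\leq\frac1{\tau(e_1)}+\frac1{\tau(e_2)}+\frac1{\tau(e_3)}.
\]
Sum this over all $T\in\cH$. Each arc contributes at most $1$ in total to the right-hand side, and there are at most $n^2/2$ arcs. Hence, by (i),
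\[
\sum_{T\in\cH}\left(\frac1{p(T)}-1\right)\leq\frac{n^3}{18}-|\cH|=(1/3+O(c))|\cH|.
\]
Every term on the left is non-negative, and each $T\in\cQ_r$ contributes at least $1/r-1\geq2/(3r)$. This proves (iii).
\end{proof}

Our last lemma finds many disjoint triangles that form a representative sample of $\cH$. The method is R\"odl's nibble \cite{Rodl}, which was applied to $\cH$ in \cite{KS}; for general results on pseudorandom matchings see \cite{AY,EGJ}. Since a quarter of all triples are triangles, twenty random partitions into triples are enough here.

\begin{lemma}\label{pack}
Given at most $3n$ subsets of $\cH$, there is a family $\cM$ of at least $0.33n$ disjoint triangles such that each given subset $\cF$ satisfies
\[
|\cM\cap\cF|=\left(\frac{|\cF|}{|\cH|}+O(c)\right)|\cM|.
\]
\end{lemma}

\begin{proof}
For $v\in V$, let $\cL_v$ be the set of pairs that form a triangle with $v$. By a \emph{test} we mean one of the given subsets, the set $\cH$, or one of the sets $\cL_v$. So a test $\cF$ consists of $i$-sets, where $i\in\{2,3\}$. For $R\subseteq V$, let $\rho_R(\cF)$ be the proportion of the $i$-subsets of $R$ that belong to $\cF$. By Lemma \ref{count}(i), both $\rho_V(\cH)$ and $\rho_V(\cL_v)$ equal $1/4+O(c)$.

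We describe one round, which starts from a set $R$ with $|R|\geq n/1000$ and
\begin{equation}\label{typ}
\rho_R(\cF)=\rho_V(\cF)+O(c)\quad\text{for every test }\cF.
\end{equation}
Order $R$ uniformly at random and cut it into $\lfloor|R|/3\rfloor$ consecutive triples, with at most two vertices left over. Let $\cM_R$ consist of the triples that are triangles, and let $R'$ be the set of vertices of $R$ not covered by $\cM_R$.

For a test $\cF\subseteq\cH$ we have $\mathbb{E}|\cM_R\cap\cF|=\rho_R(\cF)\lfloor|R|/3\rfloor$. Next, fix distinct vertices $v_1,\ldots,v_i\in R$, where $i\leq3$. With probability $1-o(1)$ they lie in $i$ different triples. Given this, the pairs completing these triples are distributed as independent uniform pairs from $R$, conditioned to be disjoint and to avoid $v_1,\ldots,v_i$. This last condition also has probability $1-o(1)$. Hence
\[
\mathbb{P}(v_1,\ldots,v_i\in R')=\prod_{j=1}^i\bigl(1-\rho_R(\cL_{v_j})\bigr)+o(1)=(3/4)^i+O(c).
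\]
So for a test $\cF$ of $i$-sets, the expected number of its members inside $R'$ is
\[
\bigl((3/4)^i+O(c)\bigr)\,\rho_R(\cF)\binom{|R|}{i}.
\]
Interchanging two entries affects at most two triples and changes $R'$ in at most six vertices. Thus it changes $|\cM_R\cap\cF|$ by at most $2$, and the number of members of $\cF$ inside $R'$ by at most $6n^{i-1}$. By Lemma \ref{conc}, we can fix an ordering for which all these quantities are within $o(n)$ and $o(n^i)$, respectively, of their expectations. Then
\begin{equation}\label{bite}
|\cM_R\cap\cF|=(\rho_V(\cF)+O(c))|R|/3\quad\text{for every test }\cF\subseteq\cH.
\end{equation}
Taking $\cF=\cH$ gives $|R'|=(3/4+O(c))|R|$. It follows that $\rho_{R'}(\cF)=\rho_R(\cF)+O(c)$ for every test $\cF$. That is, $R'$ satisfies \eqref{typ} with a larger implied constant, which depends only on the previous one.

Start with $R=V$, perform twenty rounds, and let $\cM$ be the union of the families $\cM_R$. All implied constants remain absolute. Since $0.003<(3/4)^{20}<0.004$, every round has $|R|\geq n/1000$, and at most $n/100$ vertices are uncovered at the end. So $|\cM|\geq0.33n$. Finally, sum \eqref{bite} over the rounds, once for $\cF$ and once for $\cH$, and divide. As $\rho_V(\cF)/\rho_V(\cH)=|\cF|/|\cH|$ and $\rho_V(\cH)=1/4+O(c)$, the lemma follows.
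\end{proof}

\section{The proof of Theorem \ref{main}}

Let $c=\gamma/k^2$, where $0<\gamma\leq1/4000$ is a sufficiently small absolute constant. Let $n$ be a large multiple of $k$, and put $m=n/k$. Note that
\begin{equation}\label{small}
2ckn\leq m/2000.
\end{equation}

\subsection{A partition of $V$ and its properties}

\begin{claim}\label{part}
The set $V$ can be partitioned into triangles $T_1,\ldots,T_m$ and sets $W_1,\ldots,W_{k-3}$ of size $m$ so that the following hold.\\
$(P1)$ Every vertex splits all but at most $0.26m$ of the $T_i$.\\
$(P2)$ Every $T_i$ has $p(T_i)>0.01$, and for $0.01\leq r\leq1/3$ at most $0.6rm$ of the $T_i$ have $p(T_i)\leq r$.\\
$(P3)$ $|S(T_i)\cap W_j|\geq0.9\,p(T_i)m$ for all $i\in[m]$ and $j\in[k-3]$.
\end{claim}

\begin{proof}
Let $\cM$ be given by Lemma \ref{pack} for the sets $\cU_w$ with $w\in V$ and the sets $\cQ_r$ with $0.01\leq r\leq1/3$. There are at most $2n+1$ distinct such sets, because $np(T)$ is always an integer. Put $\cM^*=\cM\setminus\cQ_{0.01}$. By Lemma \ref{count}(iii),
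\[
|\cM^*|\geq0.99|\cM|\geq0.3267n>m.
\]
Order $\cM^*$ uniformly at random, let $T_1,\ldots,T_m$ be its first $m$ members, and let $W$ be the set of the $(k-3)m$ vertices outside them. Each member of $\cM^*$ is chosen with probability $m/|\cM^*|$, which is at most $m/(0.99|\cM|)$ and also at most $3.07/k$.

By the first bound and Lemma \ref{count}, the expected numbers of chosen triangles in $\cU_w$ and in $\cQ_r$ are at most
\[
\frac{1/4+O(c)}{0.99}\,m\leq0.255m\quad\text{and}\quad\frac{r/2+O(c)}{0.99}\,m\leq0.55rm,
\]
respectively. By the second bound, every vertex lies in $W$ with probability at least $1-3.07/k$. Since $k\geq4$, every $T\in\cM^*$ therefore satisfies
\[
\mathbb{E}|S(T)\cap W|\geq(k-3.07)\,p(T)m\geq0.93(k-3)\,p(T)m.
\]
Interchanging two entries changes each of these random variables by at most $3$, while $r$ and $p(T)$ are at least $0.01$. So Lemma \ref{conc} gives an ordering for which $(P1)$ and $(P2)$ hold and $|S(T_i)\cap W|\geq0.92(k-3)p(T_i)m$ for all $i$. Fix this ordering.

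Now order $W$ at random and cut it into $k-3$ consecutive blocks $W_1,\ldots,W_{k-3}$ of size $m$. Then $\mathbb{E}|S(T_i)\cap W_j|\geq0.92\,p(T_i)m$, and one more application of Lemma \ref{conc} gives $(P3)$.
\end{proof}

\subsection{Completion of Theorem \ref{main}}

Take the partition from Claim \ref{part}. For $j=0,1,\ldots,k-3$ in turn, we construct disjoint cycles $C_1,\ldots,C_m$ such that $V(C_i)$ consists of $T_i$ and one vertex from each of $W_1,\ldots,W_j$. For $j=0$ let $C_i=T_i$. Suppose that $1\leq j\leq k-3$ and that we have the cycles for $j-1$.

Define a bipartite graph $B$ with parts $[m]$ and $W_j$ by joining $i$ to $w$ if $w$ splits $T_i$ and is adjacent to every vertex of $C_i$. In that case, walking along $C_i$ from an in-neighbour of $w$ to an out-neighbour of $w$, we meet an arc $xy$ with $x\in N^-(w)$ and $y\in N^+(w)$. Replacing $xy$ by the path $xwy$ inserts $w$ into $C_i$. So it suffices to show that $B$ has a perfect matching.

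Suppose not. By Hall's theorem, some non-empty $I\subseteq[m]$ has $|N_B(I)|<|I|$. In particular, there is a vertex $w\in W_j\setminus N_B(I)$. For each $i\in I$, either $w$ does not split $T_i$ or $C_i$ contains a non-neighbour of $w$. As the cycles are disjoint, $(P1)$ and \eqref{small} give
\begin{equation}\label{upper}
|I|\leq0.26m+2cn\leq0.27m.
\end{equation}
Choose $i\in I$ with $r:=p(T_i)$ as large as possible. Then $r>0.01$ by $(P2)$. At most $2ckn$ vertices are non-neighbours of some vertex of $C_i$, so $(P3)$ and \eqref{small} give
\begin{equation}\label{lower}
|I|>|N_B(I)|\geq0.9rm-2ckn\geq0.85rm.
\end{equation}
By \eqref{upper} and \eqref{lower}, we have $r<0.27/0.85<1/3$. But every triangle indexed by $I$ lies in $\cQ_r$, so $(P2)$ yields $|I|\leq0.6rm$, contradicting \eqref{lower}.

Hence $B$ has a perfect matching, and the construction continues. For $j=k-3$ the cycles $C_1,\ldots,C_m$ form a $k$-cycle-factor of $D$. This proves Theorem \ref{main}. \hfill$\Box$

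\medskip
\emph{Remark.} Each inserted vertex is adjacent to all earlier vertices of its cycle. So with $c=\gamma/k^2$ we have in fact partitioned $V$ into $k$-sets that induce strongly connected tournaments.

\end{document}
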